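\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\Dmod}{\mathfrak{D}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Sph}{\on{Sph}}
\newcommand{\Sat}{\on{Sat}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Coh}{\on{Coh}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\ICoh}{\on{IndCoh}}
\newcommand{\Vect}{\on{Vect}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\pt}{\on{pt}}
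\newcommand{\id}{\on{id}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\temp}{\mathit{temp}}
\newcommand{\cusp}{\mathit{cusp}}
\newcommand{\stargen}{{*\text{-}\mathit{gen}}}
\newcommand{\sotimes}{\overset{!}{\otimes}}
\newcommand{\Gch}{{\check G}}
\newcommand{\gch}{{\check{\mathfrak g}}}
\newcommand{\Nch}{{\check{\mathcal N}}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Hk}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\GO}{G(\mathbb O)}
\newcommand{\GK}{G(\mathbb K)}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of the geometric Ramanujan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo proved that a D-module on $\Bun_G$ is tempered if it is $*$-extended from a quasi-compact open substack, and deduced that cuspidal D-modules are tempered. We give a short proof of both statements, for every reductive group and every curve. It rests on one estimate: the Hecke functors attached to representations of the dual group are right t-exact after composition with the direct image from an affine scheme. The proof of this estimate involves only bounded Hecke correspondences, and no uniformization of $\Bun_G$.
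\end{abstract}

\maketitle

\section{Introduction}

\ssec{Cuspidal and tempered D-modules}

Let $k$ be an algebraically closed field of characteristic zero, $X$ a smooth connected projective curve over $k$, and $G$ a connected reductive group with Langlands dual $\Gch$. We write $\Bun_G$ for the stack of $G$-bundles on $X$ and $\Dmod(\Bun_G)$ for its DG category of D-modules.

\sssec{}

We compare two full subcategories of $\Dmod(\Bun_G)$. The \emph{cuspidal} subcategory $\Dmod(\Bun_G)^\cusp$ is the common kernel of the constant term functors of the proper parabolic subgroups of $G$. The \emph{tempered} subcategory $\Dmod(\Bun_G)^\temp$ was introduced by Arinkin and Gaitsgory \cite[Section 12]{AG} as the automorphic counterpart of quasi-coherent sheaves on the stack of $\Gch$-local systems. Its definition, recalled in Section \ref{ssec:Satake}, uses the Hecke action at a point $x \in X$. We fix an arbitrary such point throughout.

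\sssec{}

The geometric Ramanujan conjecture, predicted in \cite[Section 11.4]{Outline} and proved by Beraldo in \cite{Ber}, is the following statement.

\begin{mainthm}[Beraldo] \label{main:Ramanujan}
Every cuspidal object of $\Dmod(\Bun_G)$ is tempered.
\end{mainthm}

\ssec{Star-extensions}

By a theorem of Drinfeld and Gaitsgory, cuspidal objects are direct sums of $*$-extensions from quasi-compact open substacks. As in \cite{Ber}, Theorem \ref{main:Ramanujan} will thus follow from a stronger result.

\begin{mainthm}[Beraldo] \label{main:star}
Let $j: U \hookrightarrow \Bun_G$ be a quasi-compact open substack. Then $j_*\F$ is tempered for every $\F \in \Dmod(U)$. Hence the subcategory $\Dmod(\Bun_G)^\stargen$ generated under colimits by such objects is contained in $\Dmod(\Bun_G)^\temp$.
\end{mainthm}

The purpose of this note is to give a simpler proof of these two theorems. We do not discuss the automorphic gluing theorem for $SL_2$, which is also treated in \cite{Ber}.

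\ssec{Hecke functors and affine schemes}

For a finite-dimensional representation $V$ of $\Gch$, let $\IC_V$ be the associated perverse sheaf on the affine Grassmannian, and $\IC_V \star -$ the associated Hecke functor at $x$.

\sssec{}

For a general D-module $\M$, there is no upper bound on the cohomological degrees of $\IC_V \star \M$ that is independent of $V$. For instance, the $!$-fibers of the objects $\IC_V \star \omega_{\Bun_G}$ compute the intersection cohomology of Schubert varieties. Such a bound does exist if $\M$ comes from an affine scheme.

\begin{mainthm} \label{main:affine}
Let $S$ be an affine scheme of finite type and $f: S \to \Bun_G$ any map. For every finite-dimensional representation $V$ of $\Gch$, the functor
$$
\Dmod(S) \longrightarrow \Dmod(\Bun_G), \qquad \F \mapsto \IC_V \star f_*\F
$$
is right t-exact.
\end{mainthm}

\sssec{}

The reason is that $\IC_V \star f_*\F$ is the direct image, along an affine map, of an object that is locally the external product $\F \boxtimes \IC_V$. On the other hand, a free resolution over an exterior algebra shows that any object whose Hecke translates are uniformly bounded above is tempered. Theorem \ref{main:star} follows by letting $S$ be an atlas of $U$.

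\ssec{Relation to earlier work}

\sssec{}

The only earlier proof known to us is that of \cite{Ber}, and we take two ideas from it. The first is that the obstruction to temperedness lies in cohomological degree $-\infty$. The second is to combine this with the ind-affineness of the Hecke stack over $\Bun_G \times \Bun_G$. We prove what we need of both, and no statement of \cite{Ber} is used.

\sssec{}

In \cite{Ber}, the derived Satake equivalence is first shown to be t-exact, which identifies the anti-tempered objects of the spherical category with the infinitely connective ones. The main step is then to prove that such objects stay infinitely connective when pulled back to the global Hecke ind-stack. This is done by base change to schemes over $\Bun_G \times \Bun_G$. \emph{Both} bundles are trivialized away from finitely many points, using the theorems of Drinfeld and Simpson, and one studies maps from the group ind-schemes $\on{Maps}(\Sigma, G)$, with $\Sigma$ an affine curve, to products of affine Grassmannians. The reductive case needs a further stratification argument.

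Here we base change along only \emph{one} of the two projections to $\Bun_G$, over which the Hecke stack is locally a product, and we work with one $\IC_V$ at a time. The main step above is thereby replaced by the fact that an external product of connective objects is connective. We need no uniformization, no t-structure or renormalized direct image on ind-stacks, no t-exactness of derived Satake, and no distinction between semisimple and reductive groups.

\sssec{}

Deducing right t-exactness from the affineness of a convolution map is a familiar device on affine flag varieties, see for instance \cite{AB}. Lemma \ref{lem:affine} is not new, and its proof is the usual one for the diagonal of $\Bun_G$. Affineness of bounded Hecke correspondences also figures in the work of Sawin and Templier \cite{ST}, who derive Ramanujan bounds over function fields from the perversity of certain Hecke kernels. Finally, F{\ae}rgeman and Raskin \cite{FR} prove that Hecke functors are t-exact on the \emph{quotient} of $\Dmod(\Bun_G)$ by the anti-tempered objects. That result concerns a different t-structure and is not used here.

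\ssec{Structure of the paper}

Section \ref{sec:temp} contains the criterion for temperedness. In Section \ref{sec:proofs} we prove Theorems \ref{main:affine}, \ref{main:star} and \ref{main:Ramanujan}, in this order, and then treat the formulation of Theorem \ref{main:star} in terms of the diagonal.

\ssec{Notations and standard facts} \label{ssec:notation}

We use cohomological indexing, and call the objects of $\C^{\leq 0}$ \emph{connective}. A functor is \emph{continuous} if it preserves colimits. We use the following general facts about D-modules on algebraic stacks that are locally of finite type and have affine diagonal, see \cite[Sections 5--8]{DG-fin}.

\begin{enumerate}
\item[(D1)] The t-structure on $\Dmod(\Y)$ is smooth-local, and $g^![-d]$ is t-exact for $g$ smooth of relative dimension $d$. An object lying in $\Dmod(\Y)^{\leq -n}$ for all $n$ is zero. An external product of connective objects is connective.

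\item[(D2)] For $g$ schematic and quasi-compact, $g_*$ is continuous and satisfies base change and the projection formula. If $g$ is affine, then $g_*$ is right t-exact. (Locally, $g$ is a closed embedding followed by a projection $\mathbb A^N \times T \to T$, whose relative de Rham complex occupies degrees $[-N,0]$.)

\item[(D3)] For $\Y$ quasi-compact, Verdier duality identifies $\Dmod(\Y)$ with the category of continuous functors $\Dmod(\Y) \to \Vect$. For a schematic map $g$ between two such stacks, precomposition with $g_*$ corresponds to $g^!$. See \cite[Section 8.4]{DG-fin}.
\end{enumerate}

\section{Tempered objects} \label{sec:temp}

\ssec{Derived Satake} \label{ssec:Satake}

\sssec{}

Let $\mathbb O = k[[t]]$ be the completed local ring of $X$ at $x$, let $\mathbb K$ be its fraction field, and set $\Gr := \GK/\GO$. The category $\Sph_G := \Dmod(\Gr)^{\GO}$ is monoidal under convolution, with unit $\one$.

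On the dual side, consider the derived stack
$$
\Omega := (\pt \times_\gch \pt)/\Gch = \Spec(\Lambda)/\Gch,
\qquad
\Lambda := \on{Sym}(\gch^*[1]).
$$
The algebra $\Lambda$ is finite-dimensional, lies in degrees $\leq 0$, and has $H^0(\Lambda) = k$. Objects of $\Coh(\Omega)$ are $\Gch$-equivariant DG $\Lambda$-modules with finite-dimensional total cohomology. The heart of $\Coh(\Omega)$ consists of the finite-dimensional representations $V$ of $\Gch$, and each free module $\Lambda \otimes V$ is perfect.

\sssec{}

The derived Satake theorem (\cite{BF}, in the form of \cite[Section 12]{AG}) gives an equivalence $\ICoh_\Nch(\Omega) \simeq \Sph_G$ that is compatible with the classical Satake equivalence. Composing it with the projection $\ICoh(\Omega) \to \ICoh_\Nch(\Omega)$, we get a functor preserving exact triangles
$$
\Sat: \Coh(\Omega) \longrightarrow \Sph_G,
\qquad \text{with } \Sat(V) \simeq \IC_V \text{ and } \Sat(k) \simeq \one.
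$$

\sssec{}

By definition, $\Sph_G^\temp$ is the subcategory corresponding to $\QCoh(\Omega)$. In other words, it is generated under colimits by the images under $\Sat$ of the perfect complexes. If $\C$ is a DG category with an action $\star$ of $\Sph_G$, then
$$
\C^\temp := \Sph_G^\temp \underset{\Sph_G}{\otimes} \C
$$
is the full subcategory of $\C$ generated under colimits by the objects $\cP \star c$, with $\cP \in \Sph_G^\temp$ and $c \in \C$.

\ssec{A criterion for temperedness}

\begin{prop} \label{prop:resolution}
There is an exact triangle $\cP \to \one \to \A$ in $\Sph_G$ such that:
\begin{enumerate}
\item $\cP$ belongs to $\Sph_G^\temp$;
\item $\A \simeq \colim_{n \geq 0} \A_n$, where $\A_n$ is a finite iterated extension of objects $\IC_V[i]$ with $i \geq n$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct a sequence $k = C_0 \to C_1 \to \cdots$ with $C_n \in \Coh(\Omega)^{\leq -n}$. Given $C_n$, set $V_n := H^{-n}(C_n)$. Representations of $\Gch$ are semisimple, so there is an equivariant map of complexes $V_n[n] \to C_n$ inducing the identity on $H^{-n}$. Extend it $\Lambda$-linearly, and put
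$$
C_{n+1} := \on{cone}\big(\Lambda \otimes V_n[n] \to C_n\big).
$$
This map is an isomorphism on $H^{-n}$, and both its source and target lie in degrees $\leq -n$. Hence $C_{n+1}$ lies in degrees $\leq -n-1$.

Let $\A_n := \Sat(C_n)$ and $\A := \colim_n \A_n$. The truncation triangles express $C_n$ as a finite iterated extension of the objects $H^{-i}(C_n)[i]$ with $i \geq n$, which gives (2). The fiber $P_n$ of $C_0 \to C_n$ is a finite iterated extension of shifted free modules, so it is perfect. The fiber of $\one \to \A$ is $\cP = \colim_n \Sat(P_n)$, which gives (1).
\end{proof}

We fix this triangle from now on. The object $\A$ is the anti-tempered unit of \cite{Ber}, although we will not need to know this.

\begin{cor} \label{cor:criterion}
Let $\C$ be a DG category with an action of $\Sph_G$, and let $c \in \C$.
\begin{enumerate}
\item If $\A \star c \simeq 0$, then $c$ is tempered.
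\item Suppose that $\C$ has a t-structure with $\bigcap_n \C^{\leq -n} = 0$. If there is an integer $d$ such that $\IC_V \star c \in \C^{\leq d}$ for all $V$, then $\A \star c \simeq 0$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), we have $c \simeq \cP \star c$. For (2), recall that each $\C^{\leq e}$ is closed under extensions and colimits. Thus $\A_m \star c \in \C^{\leq d-m}$, and $\A \star c \simeq \colim_{m \geq n} \A_m \star c$ belongs to $\C^{\leq d-n}$ for every $n$.
\end{proof}

\section{Proofs} \label{sec:proofs}

\ssec{Bounded Hecke stacks}

\sssec{}

Set $X^\circ := X - x$, and choose a closed embedding $G \subseteq SL(W)$. For a $G$-bundle $E$, write $E_W$ for the associated vector bundle. For $n \geq 0$, let $\Hk_n$ be the stack of triples $(E,E',\phi)$, where $E$ and $E'$ are $G$-bundles on $X$ and $\phi: E'|_{X^\circ} \simeq E|_{X^\circ}$ is an isomorphism that extends to a map $E'_W \to E_W(nx)$. Let $p, p': \Hk_n \to \Bun_G$ be the maps that remember $E$ and $E'$, respectively.

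\sssec{} \label{sssec:local}

The same bound on the pole, $t^n g \in \on{End}(W)[[t]]$, defines $\GO$-stable projective subschemes $\Gr_n \subseteq \Gr$ that exhaust $\Gr$. Restriction to the formal disc at $x$ gives a map $r: \Hk_n \to \GO \backslash \Gr_n$.

We recall the standard description of $p$, see \cite{Zhu}. It is a projective fibration with fiber $\Gr_n$. Given $S \to \Bun_G$, the corresponding bundle can be trivialized on the formal disc \'etale-locally on $S$. Such a trivialization identifies $S \times_{\Bun_G, p} \Hk_n$ with $S \times \Gr_n$, and it identifies $r$ with the composition $S \times \Gr_n \to \Gr_n \to \GO \backslash \Gr_n$.

\sssec{}

For $n$ so large that $\IC_V$ is supported on $\Gr_n$, the Hecke functor is by definition\footnote{Exchanging the roles of $p$ and $p'$ only permutes these functors, so the choice of convention is immaterial.}
\begin{equation} \label{eqn:Hecke}
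\IC_V \star \M = p'_* \big( p^! \M \sotimes r^! \IC_V \big).
\end{equation}

\begin{lem} \label{lem:affine}
The map $h := (p,p'): \Hk_n \to \Bun_G \times \Bun_G$ is affine.
\end{lem}

\begin{proof}
Let $B$ be an affine scheme of finite type, and let $E, E'$ be two $G$-bundles on $X \times B$. We must show that the base change $\Hk_{n,B}$ of $\Hk_n$ to $B$ is an affine scheme.

Consider the vector bundle $\V := \mathcal{H}om(E'_W, E_W)$ on $X \times B$. The functor that sends a $B$-scheme $B'$ to $H^0(X \times B', \V(nx))$ is represented by an affine scheme $\Spec R$. Indeed, the cohomology of $\V(nx)$ is computed, after any base change, by a two-term complex of vector bundles on $B$, and $\Spec R$ is the kernel of its differential.

The isomorphisms of $G$-bundles $E' \to E$ form a closed subscheme $I$ of the total space of $\V$, because locally this inclusion is $G \subseteq SL(W) \subseteq \on{End}(W)$. By definition, $\Hk_{n,B}$ is the subfunctor of $\Spec R$ formed by the sections whose restriction to $X^\circ$ factors through $I$.

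Let $J \subseteq \cO(X^\circ) \otimes R$ be the ideal of the preimage of $I$ under the universal section. Expand the elements of $J$ in a $k$-basis of $\cO(X^\circ)$, and let $J_0 \subseteq R$ be the ideal generated by all the coefficients. For an $R$-algebra $R'$, the image of $J$ in $\cO(X^\circ) \otimes R'$ vanishes if and only if the image of $J_0$ in $R'$ does. Therefore $\Hk_{n,B} = \Spec(R/J_0)$.
\end{proof}

\ssec{Proof of Theorem \ref{main:affine}}

\sssec{}

Choose $n$ such that $\IC_V$ is supported on $\Gr_n$. Form the scheme $Z := S \times_{\Bun_G, p} \Hk_n$, with projections $q: Z \to S$ and $\tilde f: Z \to \Hk_n$, and set $m := p' \circ \tilde f$. Applying base change and the projection formula to \eqref{eqn:Hecke}, we get
$$
\IC_V \star f_* \F
\simeq
p'_* \big( \tilde f_* q^! \F \sotimes r^! \IC_V \big)
\simeq
m_* \big( q^! \F \sotimes \tilde f^! r^! \IC_V \big).
$$

\sssec{}

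Suppose that $\F$ is connective. By Section \ref{sssec:local}, \'etale-locally on $S$ we have $Z \simeq S \times \Gr_n$, and the argument of $m_*$ becomes $\F \boxtimes \IC_V$. It is therefore connective, by (D1). Next, $m$ factors as
$$
Z \xrightarrow{\;(q,m)\;} S \times \Bun_G \longrightarrow \Bun_G.
$$
The first map is a base change of $h$, so it is affine by Lemma \ref{lem:affine}. The second map is affine because $S$ is. By (D2), the functor $m_*$ preserves connective objects. \qed

\ssec{Proof of Theorem \ref{main:star}}

\sssec{}

By Corollary \ref{cor:criterion}(1), it suffices to show that the continuous functor
$$
T: \Dmod(U) \longrightarrow \Dmod(\Bun_G), \qquad \F \mapsto \A \star j_* \F
$$
is zero. Since $U$ is quasi-compact, there is a smooth surjection $f: S \to U$ with $S$ an affine scheme. Theorem \ref{main:affine}, applied to $j \circ f$, and Corollary \ref{cor:criterion}(2) show that $T \circ f_*$ annihilates the connective objects of $\Dmod(S)$. Every object of $\Dmod(S)$ is the colimit of its truncations $\tau^{\leq n}$, so $T \circ f_* \simeq 0$.

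\sssec{}

Let $\lambda: \Dmod(\Bun_G) \to \Vect$ be any continuous functor. By (D3), the functor $\lambda \circ T$ corresponds to an object $\K \in \Dmod(U)$, and $\lambda \circ T \circ f_* \simeq 0$ corresponds to $f^! \K$. As $f^!$ is conservative, we get $\K \simeq 0$, that is, $\lambda \circ T \simeq 0$.

The functors $\lambda$ are jointly conservative: among them are the functors of restricting to a smooth affine chart and taking global sections of the underlying $\cO$-module. Hence $T \simeq 0$. \qed

\ssec{Proof of Theorem \ref{main:Ramanujan}}

We use the following result of Drinfeld and Gaitsgory \cite[Appendix B]{DG-CT}: there is an open substack $j: U_\cusp \hookrightarrow \Bun_G$, whose intersection with each connected component of $\Bun_G$ is quasi-compact, such that $\M \simeq j_* j^* \M$ for every cuspidal $\M$.

Any D-module on $\Bun_G$ is the direct sum of its restrictions to the connected components. For $\M$ cuspidal, each summand is thus a $*$-extension from a quasi-compact open substack, and so it is tempered by Theorem \ref{main:star}. Direct sums of tempered objects are tempered. \qed

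\ssec{The diagonal}

In \cite{Ber}, Theorem \ref{main:star} is deduced from a statement about the diagonal $\Delta: \Bun_G \to \Bun_G \times \Bun_G$. We did not need that statement, but the same argument gives it as well.

\begin{thm}[Beraldo]
The object $\Delta_* \omega_{\Bun_G}$ is tempered for the action of $\Sph_G$ on either factor of $\Bun_G \times \Bun_G$.
\end{thm}

\begin{proof}
By symmetry, we may use the second factor. The base change of $\Delta$ along $\id \times p$ is the map $(p, \id): \Hk_n \to \Bun_G \times \Hk_n$, whose composition with $\id \times p'$ is $h$. So \eqref{eqn:Hecke} and the projection formula give
$$
\IC_V \star \Delta_* \omega_{\Bun_G} \simeq h_* \, r^! \IC_V.
$$
By Section \ref{sssec:local}, over a small enough smooth chart $S$ of $\Bun_G$ the object $r^! \IC_V$ pulls back to $\omega_S \boxtimes \IC_V$. Hence $r^! \IC_V$ lies in degree $-\dim \Bun_G$. By Lemma \ref{lem:affine} and (D2), its direct image lies in degrees $\leq -\dim \Bun_G$. This bound does not depend on $V$, so Corollary \ref{cor:criterion} applies.
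\end{proof}

\end{document}
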